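# An injective proof of the Pak–Panova–Yeliussizov inequality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mu\vdash k$, $\nu\vdash l$ and $\lambda\vdash n=k+l$ be partitions. Write ${\rm LR}(\lambda;\mu,\nu)$ for the set of **Littlewood–Richardson (LR) tableaux** of shape $\lambda/\mu$ and content $\nu$, and $c^\lambda_{\mu\nu}$ for its cardinality. Pak, Panova and Yeliussizov [PPY, Lemma 4.2] proved
$$\sum_{\lambda\vdash n}(c^\lambda_{\mu\nu})^2\le\binom nk
\qquad\text{and}\qquad
\sum_{\mu\vdash k,\ \nu\vdash l}(c^\lambda_{\mu\nu})^2\le\binom nk. \tag{1}$$
Either bound implies the **PPY inequality** $(c^\lambda_{\mu\nu})^2\le\binom nk$, which determines the largest LR coefficient for given $n,k$ up to a factor $e^{O(\sqrt n)}$. See [PS, Sl] for recent work on large coefficients; [Sl, §3] rederives (1) using characters.

The proof in [PPY] is a double count that ends by dividing by numbers of standard tableaux, so it supplies no efficient injection. Pak discussed the PPY inequality in [P1] and made it Open Problem 7.8 of [P2]. There he proposes that $\binom nk-(c^\lambda_{\mu\nu})^2$ is not in $\#{\sf P}$, that is, has no combinatorial interpretation, and notes that a direct injection would resolve the problem. We construct such an injection, and in fact one for each bound in (1).

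A binary word has **weight** $(k,l)$ if it has $k$ zeros and $l$ ones. Let ${\tt WORDS}_{k,l}$ be the set of these words. Call a family of injections **efficient** if one can evaluate it, test membership in its image and invert it on its image, all in time polynomial in $n$.

**Main Theorem.** *There are efficient injections*

(a) $\displaystyle\bigsqcup_{\lambda\vdash n}{\rm LR}(\lambda;\mu,\nu)^2\hookrightarrow{\tt WORDS}_{k,l}$, *for all $\mu\vdash k$ and $\nu\vdash l$;*

(b) $\displaystyle\bigsqcup_{\mu\vdash k,\ \nu\vdash l}{\rm LR}(\lambda;\mu,\nu)^2\hookrightarrow{\tt WORDS}_{k,l}$, *for all $\lambda\vdash n$ and $k+l=n$.*

*Consequently, with partitions given in unary, $\binom nk-(c^\lambda_{\mu\nu})^2$ is in $\#{\sf P}$, as are the defects of both inequalities in (1).*

Indeed, $\binom nk-(c^\lambda_{\mu\nu})^2$ counts the words that do not decode, under (a), to a pair with outer shape $\lambda$. The other two defects count the words outside the respective images. Part (a) is a direct rule and does not use (1). Part (b) uses lexicographic ranking, and it appeals to (1) in cases where there are only polynomially many pairs.

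The construction turns a pair of LR tableaux into a multiset of necklaces. There are more such multisets than words. However, the constant necklaces can be recovered from the shapes, and one further operation frees enough words to encode what remains.

Section 2 proves the theorem, using Knuth moves and dual equivalence. Section 3 works out the case $\mu=\nu=(2,1)$.

## 2. Insertion facts and proof of the Main Theorem

### 2.1. Knuth moves and dual equivalence

A **pattern** $\pi$ is a finite set with two total orders, its $x$-order and its $y$-order, taken up to isomorphism. Listing $y$-ranks in $x$-order identifies $\pi$ with a permutation. Let $P(\pi)$ and $Q(\pi)$ be its Robinson–Schensted tableaux and ${\rm sh}(\pi)$ their shape. Exchanging the two orders exchanges $P$ and $Q$.

In the **direct sum** $\pi\oplus\pi'$, all of $\pi$ precedes all of $\pi'$ in both orders. Its tableaux are those of the summands, concatenated row by row after renumbering. In particular, shapes add. Let $\delta_h$ be the decreasing pattern of size $h$.

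An **$x$-move** is a Knuth move: among three $x$-consecutive points, if the first or last lies between the other two in the $y$-order, exchange those other two in the $x$-order. A **$y$-move** is defined symmetrically. We use the following standard facts. See [Fu] and [St, Chapter 7, Appendix 1] for the first two and for LR tableaux, and [Ha, §2] for dual equivalence.

- **(T1)** Two patterns are connected by $x$-moves if and only if they have the same $P$. Thus $x$-moves can change $Q$ into any standard tableau of its shape.
- **(T2)** The entries of $Q(\pi)$ indexed by an $x$-interval $V$ form a skew tableau that rectifies to $Q(V)$, after renumbering.
- **(T3)** An $x$-move changes $Q$ by an elementary dual equivalence on the three corresponding entries.
- **(T4)** Elementary dual equivalences generate **dual equivalence** on the standard tableaux of a skew shape. Dual equivalent tableaux have row reading words with the same recording tableau. Rectification maps each class bijectively onto ${\rm SYT}(\nu)$ for some $\nu$. The class contains the standardization of exactly one LR tableau, and this tableau has content $\nu$.

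If $L$ is the LR tableau of the class of $T$, then for every $i$,
$$\text{content of the top $i$ rows of }L\;=\;\text{rectified shape of the top $i$ rows of }T. \tag{2}$$
This holds when $T$ is the standardization of $L$, because the top rows of $L$ form an LR tableau. The right side is the shape of a final segment of the reading word, so it is constant on the class by (T2) and (T4). Formula (2) computes $L$ from $T$.

A **vertical cut** divides a pattern into $x$-intervals $V_0<V_1$, possibly empty. The entries of $Q(\pi)$ indexed by $V_1$ form a skew tableau. Let
$$L(\pi)\in{\rm LR}({\rm sh}(\pi);{\rm sh}(V_0),{\rm sh}(V_1))$$
be the LR tableau of its class. A **horizontal cut** into $y$-intervals $H_0<H_1$ defines $L'(\pi)$ in the same way from $P(\pi)$. We call the $V_a$ and $H_b$ **strips**.

The next lemma is a form of G. Thomas's bijection [Th].

**Lemma 2.1.** *For a vertically cut pattern $\pi$, let $c(\pi)$ list the strip indices of its points in $y$-order. Each of*
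$$(P(\pi),L(\pi))\qquad\text{and}\qquad(c(\pi),P(V_0),P(V_1))$$
*is a complete invariant for $x$-moves made inside strips. Matching them gives a bijection*
$$\bigsqcup_\lambda{\rm SYT}(\lambda)\times{\rm LR}(\lambda;\mu,\nu)\longleftrightarrow{\tt WORDS}_{|\mu|,|\nu|}\times{\rm SYT}(\mu)\times{\rm SYT}(\nu).$$

*Proof.* A cut pattern amounts to $c(\pi)$ and the patterns $V_0,V_1$. By (T1), the second invariant is therefore complete and takes every value. The first is invariant by (T1) and (T3), and takes every value by Robinson–Schensted.

Suppose two cut patterns share $P$ and $L$. Their strips have the same shapes, so moves inside strips can make both $Q(V_a)$ agree. By (T2) and (T4), the patterns then have the same $Q$. Hence they are equal. ∎

A **grid** is a pattern with both cuts. Its **blocks** are $B_{ab}=V_a\cap H_b$. Each $V_a$ inherits a horizontal cut and each $H_b$ a vertical one. Put
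$${\tt out}(\pi)=(L(\pi),L'(\pi)),\qquad{\tt in}(\pi)=(L'(V_0),L'(V_1),L(H_0),L(H_1)).$$
If ${\rm sh}(V_a)=\alpha_a$ and ${\rm sh}(H_b)=\beta_b$, these lie respectively in
$${\tt OUT}=\bigsqcup_\lambda{\rm LR}(\lambda;\alpha_0,\alpha_1)\times{\rm LR}(\lambda;\beta_0,\beta_1),$$
$${\tt IN}=\bigsqcup_{(\gamma_{ab})}\ \prod_a{\rm LR}(\alpha_a;\gamma_{a0},\gamma_{a1})\times\prod_b{\rm LR}(\beta_b;\gamma_{0b},\gamma_{1b}).$$

The equality $\#{\tt OUT}=\#{\tt IN}$ is Mackey's formula for Young subgroups. We need a bijective version. It rests on the compatibility of the two kinds of moves, familiar from double crystals [vL] and filtered RSK [PSY].

**Lemma 2.2.** *For any partitions $\alpha_0,\alpha_1,\beta_0,\beta_1$, there is a bijection $\theta:{\tt OUT}\to{\tt IN}$ such that $\theta({\tt out}(\pi))={\tt in}(\pi)$ for every grid with these strip shapes. It is computable in polynomial time.*

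*Proof.* Choose $S_a\in{\rm SYT}(\alpha_a)$ and $T_b\in{\rm SYT}(\beta_b)$. Let $\mathcal G$ be the set of grids with $Q(V_a)=S_a$ and $P(H_b)=T_b$. By Robinson–Schensted, (T2) and (T4), the map ${\tt out}:\mathcal G\to{\tt OUT}$ is bijective.

To specify a grid, one freely chooses its four blocks, words $c_b$ interleaving the blocks of $H_b$ in the $y$-order, and words $c'_a$ interleaving the blocks of $V_a$ in the $x$-order. Replace each block by its two tableaux. Lemma 2.1 and its mirror image give bijections
$$(c_b,P(B_{0b}),P(B_{1b}))\leftrightarrow(P(H_b),L(H_b)),$$
$$(c'_a,Q(B_{a0}),Q(B_{a1}))\leftrightarrow(Q(V_a),L'(V_a)).$$
The only conditions linking these data say that $P(B_{ab})$ and $Q(B_{ab})$ have a common shape $\gamma_{ab}$. These are the conditions defining ${\tt IN}$. Hence ${\tt in}:\mathcal G\to{\tt IN}$ is bijective too. Define $\theta={\tt in}\circ{\tt out}^{-1}$ using $\mathcal G$.

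Now make an $x$-move inside $V_a$ in an arbitrary grid. It preserves $P(\pi)$, $L(\pi)$ and $P(V_a)$, hence also $L'(\pi)$ and $L'(V_a)$. It leaves the other vertical strip alone. It changes the pattern $H_b$ only if both exchanged points lie in $H_b$. In that case the third point lies in $H_b$ too, since it is between them in the $y$-order. The move is then an $x$-move inside a strip of $H_b$, so it preserves $P(H_b)$ and $L(H_b)$.

Thus we can change $Q(V_a)$ to $S_a$ without affecting ${\tt out}$, ${\tt in}$, $Q(V_{1-a})$ or either $P(H_b)$. The symmetric statement holds for $y$-moves. Every grid with the given strip shapes can therefore be moved into $\mathcal G$ while keeping ${\tt out}$ and ${\tt in}$. This proves the formula.

To compute $\theta(L,L')$, standardize $L$ and $L'$ and fill their inner shapes with any standard tableaux on smaller entries. Apply inverse Robinson–Schensted, and read off ${\tt in}$ using (2). ∎

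### 2.2. Necklaces

A **necklace** is a nonempty binary word up to rotation. It has the form $w^d$ for a unique Lyndon word $w$ and a unique $d\ge1$; see [Lo] for the facts on words used below. The weight of a multiset of necklaces is the sum of the weights of its members.

Let $N$ be a finite multiset of necklaces. Let $z=(z_t)_{t\in\mathbb Z}$ be a periodic sequence, so that $z$ is a shift of $\cdots www\cdots$ for a unique Lyndon word $w$. Suppose the powers of $w$ in $N$ are $w^{d_1},\dots,w^{d_s}$, with $d_1\ge\dots\ge d_s$. The **cluster** of $z$ is the pattern $\delta_{d_1}\oplus\dots\oplus\delta_{d_s}$. Its shape $\rho(z)$ has columns of lengths $d_1,\dots,d_s$. In this way, multisets with $n$ letters correspond to shift-invariant, partition-valued functions $\rho$ on periodic sequences with $\sum_z|\rho(z)|=n$.

Let $\pi(N)$ be the union of all clusters, each keeping its own orders. Compare different clusters lexicographically,

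- in the $x$-order by their **pasts** $z_{-1}z_{-2}z_{-3}\cdots$;
- in the $y$-order by their **futures** $z_0z_1z_2\cdots$.

Cut $\pi(N)$ vertically according to $z_{-1}$ and horizontally according to $z_0$. The shift identifies the patterns $V_a$ and $H_a$. Therefore
$$\Phi(N):={\tt out}(\pi(N))\in{\rm LR}(\lambda(N);\mu(N),\nu(N))^2,$$
where $\lambda(N),\mu(N),\nu(N)$ are the shapes of $\pi(N),V_0,V_1$. The weight of $N$ is $(|\mu(N)|,|\nu(N)|)$.

Sorting by futures is the idea of the Gessel–Reutenauer bijection [GR], and the two-sided order is the usual symbolic picture of the baker's map. Harris and Willenbring [HW, §6] showed algebraically that the two sets in the next proposition are equinumerous. They asked for a bijection, and suggested that RSK should give one. Our proof uses the higher block presentations of symbolic dynamics [LM].

**Proposition 2.3.** *The map $\Phi$ is a bijection from multisets of necklaces of weight $(k,l)$ to $\bigsqcup{\rm LR}(\lambda;\mu,\nu)^2$, the union being over $\lambda\vdash n$, $\mu\vdash k$ and $\nu\vdash l$. Both $\Phi$ and $\Phi^{-1}$ are computable in polynomial time.*

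*Proof.* Since $\Phi$ respects weights, we may treat all weights with sum $n\ge1$ together. An **$m$-system** consists of partitions $\lambda_u$, indexed by the binary words of lengths $m$ and $m+1$, together with tableaux
$$L_u\in{\rm LR}(\lambda_u;\lambda_{0u},\lambda_{1u}),\qquad L'_u\in{\rm LR}(\lambda_u;\lambda_{u0},\lambda_{u1})\qquad(|u|=m),$$
such that $\sum_{|u|=m}|\lambda_u|=n$. The $0$-systems are exactly the pairs in the proposition.

Fix the partitions $\lambda_v$ with $|v|=m+1$. Applying $\theta$ to $(L_u,L'_u)$ produces partitions $\lambda_{aub}:=\gamma_{ab}$ and tableaux
$$L'_{au}\in{\rm LR}(\lambda_{au};\lambda_{au0},\lambda_{au1}),\qquad L_{ub}\in{\rm LR}(\lambda_{ub};\lambda_{0ub},\lambda_{1ub}).$$
As $u$ varies, each new partition and each tableau of an $(m+1)$-system is produced exactly once. By Lemma 2.2, we obtain a bijection $\theta_m$ from $m$-systems to $(m+1)$-systems.

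Given $N$ and a word $u$ of length $m$, let $\pi_u\subseteq\pi(N)$ be the union of the clusters with $z_0\cdots z_{m-1}=u$. Make it a grid by cutting vertically according to $z_{-1}$ and horizontally according to $z_m$. Its strip $H_b$ is $\pi_{ub}$, with the same vertical cut. The shift identifies its strip $V_a$ with $\pi_{au}$, respecting both orders and the horizontal cut. Hence the pairs ${\tt out}(\pi_u)$ form an $m$-system $\Phi_m(N)$, and Lemma 2.2 gives
$$\Phi_0=\Phi,\qquad\Phi_{m+1}=\theta_m\circ\Phi_m.$$
It suffices to show that $\Phi_m$ is bijective for $m=2n$.

Take a $2n$-system. On the words of length $2n$, draw $|\lambda_v|$ directed edges from the prefix of $v$ to its suffix, for each $v$ of length $2n+1$. There are $n$ edges, and $u$ has indegree and outdegree $|\lambda_u|$. The edges thus decompose into closed walks of length at most $n$. It follows that every word carrying a nonempty partition is a factor of a sequence of period at most $n$.

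By the Fine–Wilf theorem, two such sequences that agree in $2n$ consecutive places are equal. So if $|u|=2n$ and $\lambda_u\ne\emptyset$, then $u=z_0\cdots z_{2n-1}$ for a unique $z$ of period at most $n$. Moreover, $\lambda_{au}$ is empty unless $a=z_{-1}$, and $\lambda_{ub}$ is empty unless $b=z_{2n}$. This forces
$$\lambda_{z_{-1}u}=\lambda_u=\lambda_{uz_{2n}},$$
and leaves only one choice of $L_u$ and $L'_u$.

A $2n$-system is therefore the same as a shift-invariant function $z\mapsto\lambda_{z_0\cdots z_{2n-1}}$ of total size $n$ on the sequences of period at most $n$. For $\Phi_{2n}(N)$, each nonempty $\pi_u$ is a single cluster, so this function is $\rho$. Hence $\Phi_{2n}$ is bijective.

To compute $\Phi$, one compares only $2n$ letters of each past or future. To invert it, apply $\theta_0,\dots,\theta_{2n-1}$ and read off $\rho$. At each stage at most $n$ words of each length carry a nonempty partition, and only these are stored. ∎

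### 2.3. Removing constant necklaces

Call a multiset **reduced** if it contains no necklace $0^h$ or $1^h$. Let $N^\circ$ be the result of deleting all such necklaces from $N$. Let $\rho_0$ and $\rho_1$ be the shapes of the clusters of the two constant sequences. The first of these clusters is least in both orders, and the second is greatest. Since shapes add under direct sum,
$$\mu(N)=\mu(N^\circ)+\rho_0,\qquad\nu(N)=\nu(N^\circ)+\rho_1,\qquad\lambda(N)=\lambda(N^\circ)+\rho_0+\rho_1. \tag{3}$$

For an LR tableau $L$ and $h\ge1$, let $R^0_hL$ be obtained by shifting rows $1,\dots,h$ one place to the right. This adds $(1^h)$ to the inner and outer shapes. Let $R^1_hL$ be obtained by appending an entry $i$ to row $i$, for $i=1,\dots,h$. These operations commute.

**Lemma 2.4.** *If $\Phi(N)=(L,L')$, then $\Phi(N\cup\{a^h\})=(R^a_hL,R^a_hL')$. Hence a multiset is reduced if and only if its image is not of the form $(R^a_hK,R^a_hK')$, with $K,K'$ LR tableaux of the same shape and content.*

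*Proof.* Let $\pi$ be a grid. Adjoin $\delta_h$ to $B_{00}$ by forming $\delta_h\oplus\pi$. This shifts the top $h$ rows of the skew part of $Q(\pi)$ and keeps its reading word, up to renumbering. By (2), $L(\delta_h\oplus\pi)=R^0_hL(\pi)$.

Next adjoin $\delta_h$ to $B_{11}$ by forming $\pi\oplus\delta_h$. The top $i$ rows of $Q(\pi)$, renumbered, form the recording tableau of some pattern $\sigma$. Give $\sigma$ the induced vertical cut. The top $i$ rows of $Q(\pi\oplus\delta_h)$ then form $Q(\sigma\oplus\delta_g)$, where $g=\min(i,h)$. By (T2), the right side of (2) increases by $(1^g)$. Thus $L(\pi\oplus\delta_h)=R^1_hL(\pi)$.

The same holds for $L'$. Since $\pi(N)$ is built from $\pi(N^\circ)$ by such direct sums, the first assertion follows. The second follows from it and Proposition 2.3. ∎

Write $\ell(\lambda)$ for the number of rows of $\lambda$, and $\lambda\cup(1)$ for $\lambda$ with an extra row of length one. For $L\in{\rm LR}(\lambda;\mu,\nu)$, add a new bottom row consisting of the single entry $\ell(\nu)+1$. The result is again an LR tableau,
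$$L^+\in{\rm LR}(\lambda\cup(1);\mu,\nu\cup(1)).$$
If $\Phi(M)=(L,L')$, define $M^+=\Phi^{-1}(L^+,L'^+)$. The map $M\mapsto M^+$ is an efficient injection, and it raises the weight by $(0,1)$.

**Lemma 2.5.** *If $M$ is reduced and nonempty, then $M^+$ is reduced.*

*Proof.* Suppose $(L^+,L'^+)=(R^a_hK,R^a_hK')$, and let $r=\ell(\lambda(M))\ge1$.

If $h\le r$, the new bottom rows of $L^+,L'^+$ are also the bottom rows of $K,K'$. Deleting them leaves LR tableaux of a common shape and content, which $R^a_h$ sends to $L,L'$.

Otherwise $h=r+1$. Then $a=1$, since the inner shape has at most $r$ rows, and $(L,L')=(R^1_rK,R^1_rK')$.

In both cases Lemma 2.4 says that $M$ is not reduced. ∎

### 2.4. Proof of the theorem

Let $\mathcal M_{k,l}$ be the set of reduced multisets of weight $(k-i,l-j)$ for some $i,j\ge0$. Call $(i,j)$ the **deficit**. Call $M\in\mathcal M_{k,l}$ **simple** if none of its necklaces is a proper power.

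**Lemma 2.6.** *There is an efficient bijection $W$ from the simple members of $\mathcal M_{k,l}$ to ${\tt WORDS}_{k,l}$. If $M$ has deficit $(i,j)$, then $W(M)$ has exactly $j$ leading ones and $i$ trailing zeros. There is also an efficient injection $C$ from the other members of $\mathcal M_{k,l}$ to ${\tt WORDS}_{k-1,l-1}$.*

*Proof.* For each $d\ge1$, take the Lyndon words $w$ with $w^d\in M$, with multiplicity. Concatenate them in weakly decreasing order to form a word $u_d$. By unique Lyndon factorization, this identifies reduced multisets with sequences $(u_1,u_2,\dots)$ in which each word is empty or of the form $0v1$, and almost all are empty. Put
$$W(M)=1^j\,u_1\,0^i.$$
Every binary word has exactly one such expression, which proves the assertions about $W$.

Suppose $M$ is not simple. Go through the $d\ge2$ with $u_d\ne\emptyset$ in decreasing order. If $u_d=0v1$, write
$$D(v)\;t_d\;v^{d-2},$$
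where $D(v)$ is $v$ with each letter doubled, and
$$t_d=\begin{cases}
01&\text{if }d=2,\\
10\,0^{d-2}1^{d-2}&\text{if $d\ge3$ is the last index treated},\\
10\,1^{d-1}0^{d-1}&\text{if $d\ge3$ is not the last index treated}.
\end{cases}$$
Finally append $W(M)$. The resulting word is $C(M)$. The piece for $d$ has $d$ times the weight of $u_d$, except that the last piece falls short by $(1,1)$. Hence $C(M)$ has weight $(k-1,l-1)$.

To decode a piece, read letters two at a time until a pair is $01$ or $10$. This recovers $v$. The pair $01$ means that $d=2$, which is necessarily the last index. After $10$, the next letter tells whether the piece is last, and the length of its run gives $d$. The length of the piece is then known. What follows the last piece is $W(M)$. ∎

In both parts below, we give a polynomial-time procedure that recovers a pair from its word. Membership in the image is tested by attempting this procedure and encoding the result again.

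*Proof of part (a).* Fix $\mu$ and $\nu$. Given a pair $(L,L')$, proceed as follows.

1. Compute $N=\Phi^{-1}(L,L')$ and set $M=N^\circ$. Its deficit is $(i,j)=(|\rho_0|,|\rho_1|)$.
2. If $j=1$ and $M\ne\emptyset$, replace $M$ by $M^+$. By Lemma 2.5, we still have $M\in\mathcal M_{k,l}$, now with deficit $(i,0)$.
3. Output $W(M)$ if $M$ is simple, and $10\,C(M)$ otherwise.

The output has weight $(k,l)$. We undo the steps in reverse order.

*Step 3.* If $l\le1$, every member of $\mathcal M_{k,l}$ is simple. If $l\ge2$, then $j=1$ implies $M\ne\emptyset$, so $j\ne1$ after Step 2. In that case $W(M)$ does not begin with $10$. Either way, the output shows which alternative was used, and Lemma 2.6 recovers $M$.

*Step 2.* If the replacement took place, then $\nu(N^\circ)=\nu-(1)$ by (3). This partition is nonempty, so $\nu(M)=\nu(N^\circ)\cup(1)$ has size $l$ and first part $\nu_1-1$. If there was no replacement and $|\nu(M)|=l$, then $\nu(M)=\nu$ by (3). Thus the replacement took place exactly when $|\nu(M)|=l$ and $\nu(M)\ne\nu$. We can therefore recover $N^\circ$.

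*Step 1.* By (3), $\rho_0=\mu-\mu(N^\circ)$ and $\rho_1=\nu-\nu(N^\circ)$. This gives $N$, and $(L,L')=\Phi(N)$. ∎

*Proof of part (b).* Fix $\lambda$ and put $r=\ell(\lambda)$. Tableau switching [BSS] gives an efficient bijection ${\rm LR}(\lambda;\mu,\nu)\to{\rm LR}(\lambda;\nu,\mu)$, so we may assume $k\le l$.

If $k\le1$ or $r<50$, all pairs can be listed in polynomial time. (In the latter case, an LR tableau is determined by a bounded number of integers between $0$ and $n$.) Send the $s$th pair to the $s$th word, which exists by (1). From now on let $k\ge2$ and $n\ge r\ge50$.

*The encoding.* Given a pair, compute $N$, $M=N^\circ$ and $(i,j)$ as before. Choose $\rho_0$ if $i\le j$, and $\rho_1$ otherwise. Let $\tau$ consist of the columns of length at least two in the chosen partition. Then $(M,\tau)$ determines the chosen partition, and (3) determines the other. Hence $(M,\tau)$ determines the pair. Consider the condition
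$$\tau=\emptyset,\qquad1\le j\le4,\qquad i<r-4. \tag{4}$$
If it holds, then $i+j<r$, so $\lambda(M)$ has exactly $r$ rows by (3). In this case apply $M\mapsto M^+$ a total of $j$ times. The new $\lambda(M)$ has $r+j$ rows, whereas an unmodified one has at most $r$. The modification can thus be detected and undone.

We now have an injection into the set $Z$ of all $(M,\tau)$ such that $M\in\mathcal M_{k,l}$, the partition $\tau$ has no column of length one, $|\tau|\le\min(i,j)$, and (4) fails. Here $(i,j)$ denotes the deficit of $M$.

*The size of $Z$.* Put $F(a,b)=\#{\tt WORDS}_{k-a,l-b}$, which is zero if an index is negative. Let $q(t)$ count the partitions of $t$ with no column of length one. Then $q(1)=0$, $q(2)=1$, and $q(s+2)\le2^{s-1}$ for $s\ge1$. The last bound holds because compositions into parts at least two satisfy the Fibonacci recurrence.

For a given $\tau$ of size $t$, we have $M\in\mathcal M_{k-t,l-t}$. By Lemma 2.6, this leaves at most $F(t,t)+F(t+1,t+1)$ choices. Prefixing words of weight $(s,s)$ shows that
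$$\binom{2s}{s}F(t+s,t+s)\le F(t,t).$$
Also $\binom{2s}{s}\ge2\cdot3^{s-1}$ for $s\ge1$, and
$$\frac{F(3,3)}{F(2,2)}=\frac{(k-2)(l-2)}{(n-4)(n-5)}\le\frac13.$$
So the number of elements of $Z$ with $\tau\ne\emptyset$ is at most
$$\Bigl(1+\sum_{s\ge1}\frac{2^{s-1}}{2\cdot3^{s-1}}\Bigr)\bigl(F(2,2)+F(3,3)\bigr)\le\frac{10}{3}F(2,2).$$

For $\tau=\emptyset$, there are at most $F(0,0)+F(1,1)$ choices of $M$ before those satisfying (4) are excluded. A simple $M$ satisfies (4) when $W(M)$ begins with $1^j0$ for some $1\le j\le4$ and does not end with $0^{r-4}$. There are at least $\sum_{j=1}^4F(1,j)-F(r-4,0)$ such words. Therefore
$$\#Z\le\binom nk+\frac{10}3F(2,2)+F(r-4,0)-F(1,2)-F(1,3)-F(1,4).$$

Since $k\le l$, we have $F(4,0)\le F(2,2)$ and $F(a+1,0)\le F(a,0)/2$. Hence $F(r-4,0)\le2^{8-r}F(2,2)$. On the other hand,
$$\frac{F(1,2)+F(1,3)+F(1,4)}{F(2,2)}=\frac{n-3}{k-1}+\frac{l-2}{k-1}+\frac{(l-2)(l-3)}{(k-1)(n-4)}\ge\frac72-\frac6{n-2}\ge\frac{27}8.$$
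As $\frac{27}{8}>\frac{10}{3}+2^{-42}$, we conclude that $\#Z\le\binom nk$.

*Ranking.* Write an element of $Z$ as the list of column lengths of $\tau$, followed by the words $u_1,\dots,u_n$ of Lemma 2.6, with separators. The conditions linking these items involve only $|\tau|$ and the weight of $M$. Dynamic programming over these three integers counts the completions of any initial segment in polynomial time. So we can pass in polynomial time between an element of $Z$ and its lexicographic rank, and likewise for ${\tt WORDS}_{k,l}$. Send the $s$th element of $Z$ to the $s$th word. ∎

## 3. A worked example of the Main Theorem

Take $\mu=\nu=(2,1)$. For $\lambda=(3,2,1)$ there are two LR tableaux,
$$X=\begin{matrix}\cdot&\cdot&1\\ \cdot&1\\ 2\end{matrix}\qquad\text{and}\qquad Y=\begin{matrix}\cdot&\cdot&1\\ \cdot&2\\ 1\end{matrix}\ .$$
Let $N=\{001011\}$. Its six points, in $x$-order, are as follows.

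| past | future | $y$-rank |
|---|---|---|
| $001101\cdots$ | $101100\cdots$ | 5 |
| $010011\cdots$ | $110010\cdots$ | 6 |
| $011010\cdots$ | $010110\cdots$ | 2 |
| $100110\cdots$ | $011001\cdots$ | 3 |
| $101001\cdots$ | $100101\cdots$ | 4 |
| $110100\cdots$ | $001011\cdots$ | 1 |

Thus $\pi(N)=562341$. Listing rows from the top, $Q=125/34/6$ and $P=134/26/5$. Formula (2) gives $\Phi(N)=(X,Y)$.

To go back, fill in the standardizations of $X$ and $Y$ to get $Q=125/34/6$ and $P=125/36/4$. These correspond to $461352$, whose blocks have shapes
$$\lambda_{00}=(1),\qquad\lambda_{01}=(2),\qquad\lambda_{10}=(1,1),\qquad\lambda_{11}=(1).$$
The next step puts one box on each of $001,100,101,010,011,110$. The step after that puts one box on each of $0010,0101,1011,0110,1100,1001$. These words overlap in only one way, and they spell the necklace $001011$.

In all, $\sum_\lambda(c^\lambda_{\mu\nu})^2=10$. The injection of part (a) is given below.

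| $\lambda$ and pair | $N$ | $M$ after Step 2 | word |
|---|---|---|---|
| $(4,2)$ | $0,\ 00,\ 1,\ 11$ | $\emptyset$ | $111000$ |
| $(4,1,1)$ | $0,\ 0011,\ 1$ | $00111$ | $001110$ |
| $(3,3)$ | $00,\ 01,\ 11$ | $01$ | $110100$ |
| $(3,2,1)$, $(X,X)$ | $00,\ 011,\ 1$ | $0111$ | $011100$ |
| $(3,2,1)$, $(X,Y)$ | $001011$ | $001011$ | $001011$ |
| $(3,2,1)$, $(Y,X)$ | $001101$ | $001101$ | $001101$ |
| $(3,2,1)$, $(Y,Y)$ | $0,\ 001,\ 11$ | $001$ | $110010$ |
| $(3,1,1,1)$ | $0,\ 0101,\ 1$ | $01011$ | $010110$ |
| $(2,2,2)$ | $001,\ 011$ | $001,\ 011$ | $011001$ |
| $(2,2,1,1)$ | $01,\ 0101$ | $01,\ 0101$ | $100101$ |

Step 2 acts in three rows. This frees the prefix $10$, which the last row uses for its proper power. The ten words of weight $(3,3)$ missing from the table are the objects counted by $\binom63-\sum_\lambda(c^\lambda_{\mu\nu})^2$.

## References

[BSS] G. Benkart, F. Sottile and J. Stroomer, *Tableau switching: algorithms and applications*, J. Combin. Theory Ser. A **76** (1996).

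[Fu] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[GR] I. Gessel and C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A **64** (1993).

[Ha] M. Haiman, *Dual equivalence with applications, including a conjecture of Proctor*, Discrete Math. **99** (1992).

[HW] P. E. Harris and J. F. Willenbring, *Sums of squares of Littlewood–Richardson coefficients and ${\rm GL}_n$-harmonic polynomials*, arXiv:1206.0404.

[LM] D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.

[Lo] M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.

[P1] I. Pak, *Combinatorial inequalities*, arXiv:1904.01656.

[P2] I. Pak, *What is a combinatorial interpretation?*, arXiv:2209.06142.

[PPY] I. Pak, G. Panova and D. Yeliussizov, *On the largest Kronecker and Littlewood–Richardson coefficients*, J. Combin. Theory Ser. A **165** (2019); arXiv:1804.04693.

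[PS] I. Pak and D. Soskin, *On the largest Littlewood–Richardson coefficient*, arXiv:2608.03281.

[PSY] A. Price, A. Stelzer and A. Yong, *Representations from matrix varieties, and filtered RSK*, arXiv:2403.09938.

[Sl] Z. Slonim, *Kronecker coefficients of large degree and Littlewood–Richardson inequalities*, arXiv:2611.11593.

[St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, with an appendix by S. Fomin, Cambridge University Press, 1999.

[Th] G. P. Thomas, *On Schensted's construction and the multiplication of Schur functions*, Adv. Math. **30** (1978).

[vL] M. A. A. van Leeuwen, *Double crystals of binary and integral matrices*, Electron. J. Combin. **13** (2006).
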